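\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\sf T}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\maps}{\colon}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Manifold Models of Smooth Groups and Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Eilenberg--Mac Lane space $K(\Z,n)$ can be built as an abelian group
in the category of Chen spaces or of diffeological spaces. The construction
uses colimits, and the result is not a manifold. We show that $K(\Z,n)$ can
nevertheless be made into an abelian Lie group. More generally, take a smooth
space that is a group, an abelian group, a nilpotent group, or an associative,
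commutative or Lie ring (without unit). If its homotopy groups are countable,
then it is weakly equivalent, together with its operations, to an open subset
of a nuclear Fr\'echet space on which the operations are smooth and the
equations hold exactly. As a result, higher gerbes on a manifold are
classified by ordinary principal bundles with abelian Lie structure group,
and every simply connected space with countable homotopy groups, only finitely
many of them nonzero, is the classifying space of a nilpotent Lie group.
One construction handles all these cases.
\end{abstract}

\section{Introduction}
\label{introduction}

Topologists have long been free to treat an Eilenberg--Mac Lane space as an
abelian group. The free abelian topological group on a pointed $n$-sphere is
a $K(\Z,n)$, by the theorem of Dold and Thom \cite{DT}. So is the realization
of a suitable simplicial abelian group \cite{Milnor:1957}. A cohomology class
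then becomes a map into a group, and classes are added by adding maps.

Differential geometers want the same groups. Just as $\U(1)$ is the structure
group of a line bundle, $K(\Z,2)$ should be the structure group of a gerbe,
and $K(\Z,n)$ that of a higher gerbe. But free groups and geometric
realizations are colimits, and they lead out of the category of manifolds.
This is one reason for working with the smooth spaces of Chen and Souriau.
Baez and Hoffnung \cite{BH}, whose work grew out of higher gauge theory,
showed that these spaces form quasitoposes with all limits and colimits. So
the topologists' constructions can be carried out there. In the related
setting of Mostow's differentiable spaces \cite{Mostow}, Gajer \cite{Gajer}
used the iterated classifying spaces of $\mathbb{C}^\times$ as structure
groups. As Stevenson stresses \cite[\S 2.4]{Stevenson}, these are not smooth
manifolds.

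Is it really necessary to leave manifolds behind? For a space without
operations it is not, up to homotopy, since every countable CW complex is
homotopy equivalent to an open subset of Hilbert space. With operations there
is good reason to expect the opposite. A connected abelian Lie group that is
regular in Milnor's sense is a vector space modulo a discrete subgroup
\cite{MT}, so its higher homotopy groups vanish. The known smooth models of
$K(\Z,2)$ accordingly give something up. The projective unitary group of
Hilbert space is a Lie group, but it is not abelian. Gajer's group is abelian,
but it is not a manifold. The Lie 2-group with one object and morphisms $\U(1)$
is not a group in the ordinary sense.

In this paper we show that all three properties can be kept. Our Lie groups
are modelled on nuclear Fr\'echet spaces, like loop groups and diffeomorphism
groups of compact manifolds. We shall prove:
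\begin{itemize}
\item
Every sequence of countable abelian groups is the sequence of homotopy groups
of an abelian Lie group. In particular, for each $n$ there is an abelian Lie
group that is a $K(\Z,n)$.
\item
Smooth principal bundles with this structure group over a manifold $M$ are
classified by $H^{n+1}(M;\Z)$.
\item
There is a ring whose underlying space is a Fr\'echet manifold, and whose
smooth multiplication represents the cup product.
\item
Every simply connected space with countable homotopy groups, only finitely
many of them nonzero, is the classifying space of a nilpotent Lie group.
\item
In general, for groups, abelian groups, nilpotent groups and the usual kinds
of nonunital rings, manifolds realize every weak equivalence class with
countable homotopy groups that smooth spaces or simplicial sets realize
(Thm.\ \ref{main.thm}).
\end{itemize}

There is a cost. An abelian Lie group with $\pi_2 \ne 0$ cannot be regular, so
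we cannot expect parallel transport for connections with these structure
groups. Our theorem concerns homotopy types and algebraic operations, and it
gives no new model for differential cohomology. Milnor asked whether non-regular
groups with complete model space exist at all \cite{Milnor:1984,Glockner}.
Han and Saluta \cite{HS} recently showed that they do, giving a contractible
example modelled on $\mathbb{C}^{(\mathbb{N})}$ and an example without an
exponential function. What we add is complete control of the homotopy type. We
know of no earlier abelian Lie group with a nonzero higher homotopy group.

Some other work should be mentioned. Noncommutative Lie groups with
interesting homotopy types are well known; the model of the string group by
Nikolaus, Sachse and Wockel \cite{NSW} is a good example. Kihara \cite{Kihara}
developed the homotopy theory of infinite-dimensional manifolds inside
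diffeological spaces. The general question of which spaces can carry
operations obeying given equations has been studied by Taylor \cite{Taylor}.
The nearest precursor of our result is topological: Zarichnyi \cite{Zarichnyi}
showed that free topological groups on compact absolute neighborhood retracts
are infinite-dimensional topological manifolds. This gives no smoothness of the
operations. Our proof borrows the pattern of Quillen's small object argument
\cite{Quillen}, and it uses Magnus's embedding of free groups in power series
\cite{MKS}.

The idea is as follows. In a free group on a manifold, the words of bounded
length form a singular set. We embed this set in a vector space and thicken it
to an open set. We then bend the open set into new directions, so that the
points we have added become new free generators. These create new singular sets
of words, so we repeat. Because the generators are free, at each stage we can
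extend a homomorphism to any given topological group, and this lets us steer the
homotopy type. The operations carry each stage into the next one. This shift
behaves like a loss of derivatives, and a Fr\'echet space can absorb it.

In Section \ref{smooth_algebras} we define smooth algebras and compare them
with algebras that are manifolds. In Section \ref{homotopy_types} we state the
main theorem and derive the results listed above. In Section \ref{magnus} we
isolate the property of groups and rings that the proof needs, calling a theory
with this property a `Magnus theory'. In Section \ref{models} we construct
manifold models for every Magnus theory.

\section{Smooth Algebras}
\label{smooth_algebras}

As in \cite{BH}, a {\bf smooth space} is either a Chen space or a diffeological
space; nothing below depends on the choice. We use one basic fact from
infinite-dimensional calculus. A map between open subsets of Fr\'echet spaces
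is smooth in the usual sense, meaning that all its iterated directional
derivatives exist and are jointly continuous, if and only if it sends smooth
curves to smooth curves \cite[\S\S 4 and 12]{KM}. It follows that Fr\'echet
manifolds form a full subcategory of smooth spaces, closed under finite products.

\begin{definition}
A {\bf theory} $\T$ consists of finitely many operations of finite arity and a
set of equations between terms in these operations. We always assume that the
operations include a multiplication, an inverse and a unit obeying the group
axioms.
\end{definition}

\noindent
For rings, the group in question is the additive group. Our rings are not
required to have a multiplicative unit.

\begin{definition}
A {\bf smooth algebra} for $\T$ is a smooth space with smooth operations obeying
the equations of $\T$. It is a {\bf manifold algebra} if the smooth space is a
Fr\'echet manifold. {\bf Topological algebras} and {\bf simplicial algebras} are
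defined in the same way.
\end{definition}

For a smooth space $A$, the smooth maps from the standard simplices to $A$ form
a simplicial set $\Sing^\infty A$. This construction preserves products, so it
sends smooth algebras to simplicial algebras. Likewise, the usual singular
complex $\Sing\, A$ of a topological algebra is a simplicial algebra.

\begin{definition}
Two simplicial algebras are {\bf weakly equivalent} if they are joined by a
zigzag of homomorphisms that induce isomorphisms on all homotopy groups $\pi_k$,
$k \ge 0$. When we speak of the homotopy groups or weak equivalence class of a
smooth algebra $A$, we mean those of $\Sing^\infty A$.
\end{definition}

\noindent
Every simplicial algebra is a simplicial group, hence a Kan complex, and we
always take the unit as basepoint. For the manifolds we shall build, the two
singular complexes agree:

\begin{lemma} \label{singular.lem}
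If a manifold algebra $G$ is an open subset of a Fr\'echet space, the inclusion
$\Sing^\infty G \to \Sing\, G$ is a weak equivalence.
\end{lemma}

\begin{proof}
Barycentric subdivision acts on both smooth and continuous chains. After enough
subdivisions, each simplex of a given chain lies in a convex subset of $G$. It
can then be deformed linearly to the affine simplex with the same vertices. This
deformation respects faces and is smooth on smooth simplices. So the inclusion
is an isomorphism on homology. A homomorphism of simplicial groups with this
property is a weak equivalence, because the components of a group are simple
spaces.
\end{proof}

\subsection{Examples}

\begin{enumerate}
\item A manifold algebra for the theory of groups is a Fr\'echet Lie group. From
now on we simply say {\bf Lie group}.
\item Any topological algebra becomes a smooth algebra if we take all continuous
maps as plots.
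\item Any pointed smooth space generates a free smooth algebra, since smooth
spaces are cartesian closed and have colimits.
\item If $G$ is a smooth algebra and $M$ is a smooth space, then
$C^\infty(M,G)$ is a smooth algebra under pointwise operations.
\end{enumerate}

\subsection{Comparison}

Manifold algebras obey restrictions that smooth algebras do not. The following
three show what a general theorem can hope to say.

First, some equations force a manifold to be discrete. Suppose an abelian Lie
group satisfies $x + x = 0$. Differentiating at the identity gives $2v = 0$ for
each tangent vector $v$, so the group is zero-dimensional. On the other hand,
$K(\Z/2,n)$ is a smooth abelian group satisfying this equation. So we need a
hypothesis on the theory.

Second, the model space cannot be a Banach space. Banach--Lie groups are
regular, and a connected regular abelian Lie group is the quotient of its Lie
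algebra by a discrete subgroup \cite{MT}.

Third, we cannot expect to keep given subgroups. The Maurer--Cartan form of an
abelian Lie group $G$ is closed. If $G$ is simply connected, its integral around
every loop vanishes, so every smooth homomorphism $\U(1) \to G$ is trivial. Thus
the contractible abelian group $E\U(1)$ has no manifold model that contains
$\U(1)$ itself as a Lie subgroup.

\section{Homotopy Types of Lie Groups and Rings}
\label{homotopy_types}

Here we describe some consequences of Thm.\ \ref{main.thm}, which is stated at
the end of the section. Let $M$ be a second countable finite-dimensional
manifold. Using partitions of unity on $M$, a continuous map from $M$ to an open
subset of a Fr\'echet space is homotopic to a smooth one, and homotopic smooth
maps are smoothly homotopic. So we need not distinguish smooth and continuous
homotopy classes of such maps.

\begin{itemize}
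\item Abelian Lie groups

Let $\Pi_0, \Pi_1, \dots$ be countable abelian groups. Regard them as a chain
complex with zero differential. The Dold--Kan correspondence gives a simplicial
abelian group with these homotopy groups. So there is an abelian Lie group $G$,
open in a nuclear Fr\'echet space, with $\pi_k G \cong \Pi_k$ for all $k$.

In particular, for a countable abelian group $\Pi$ and $n \ge 1$ there is an
abelian Lie group $G_n$ that is a $K(\Pi,n)$. The homotopy classes of smooth
maps $M \to G_n$, added pointwise, form the group $H^n(M;\Pi)$.

\item Higher gerbes

The classifying space of $G_n$ is a $K(\Pi,n+1)$, so topological principal
$G_n$-bundles over $M$ are classified by $H^{n+1}(M;\Pi)$. M\"uller and Wockel
\cite{MW} proved that for any Lie group modelled on a locally convex space,
smooth and topological principal bundles over $M$ have the same isomorphism
classes. Hence
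\[
\{ \textrm{smooth principal $G_n$-bundles over } M \}/\!\cong
\;\;\, = \;\; H^{n+1}(M;\Pi) .
\]
Since $G_n$ is abelian, such bundles can be added. This is the addition of
cohomology classes, because $K(\Pi,n+1)$ has only one H-space structure up to
homotopy. For $\Pi = \Z$ and $n = 2$ we recover the classification of gerbes,
and for larger $n$ that of higher gerbes.

\item Universal bundles

The smooth paths $[0,1] \to G_{n+1}$ starting at the identity form a
contractible abelian Lie group $PG_{n+1}$. It is open in the Fr\'echet space of
paths in the model space with this starting point. Evaluation at $1$ is a
homomorphism onto $G_{n+1}$. Straight segments give a smooth section near the
identity, and translation gives sections elsewhere. So
\[     \Omega G_{n+1} \to PG_{n+1} \to G_{n+1}   \]
is both an extension of abelian Lie groups and a smooth principal bundle with
contractible total space. Its fiber is a $K(\Pi,n)$.

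\item Cup products

Let $A = \bigoplus_{n \ge 1} \widetilde{\Z}[S^1]^{\otimes n}$ be the free
simplicial associative ring on the pointed circle. Its $n$th summand is a
$K(\Z,n)$, and its multiplication represents the cup product. So there is an
associative ring $R$, with smooth operations on an open subset of a nuclear
Fr\'echet space, such that the homotopy classes of smooth maps $M \to R$ form
the ring $\bigoplus_{n \ge 1} H^n(M;\Z)$.

\item Nilpotent Lie groups

Let $Y$ be a simply connected CW complex with countable homotopy groups, only
finitely many of them nonzero. Its Kan loop group $\Gamma$ is a connected free
simplicial group, with $\pi_k \Gamma = 0$ for $k > N$, say. Let
$\gamma_c \Gamma$ be the lower central series. Curtis \cite{Curtis} proved that
for such $\Gamma$ and each $k$, the map
$\pi_k \Gamma \to \pi_k(\Gamma/\gamma_{c+1}\Gamma)$ is an isomorphism when $c$
is large. Choose $c$ that works for all $k \le N$. The $(N+1)$-coskeleton
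preserves products and kills the homotopy groups above degree $N$. Applying it
to $\Gamma/\gamma_{c+1}\Gamma$, we get a simplicial group of class at most $c$
that is weakly equivalent to $\Gamma$. So $Y \simeq BG$ for a connected
nilpotent Lie group $G$.
\end{itemize}

Each of these statements rests on the following result.

\begin{theorem} \label{main.thm}
Let $\T$ be the theory of groups, abelian groups, nilpotent groups of class at
most $c$, associative rings, commutative associative rings, or Lie rings. For a
smooth or simplicial algebra $A$, the following are equivalent:
\begin{enumerate}
\item All the homotopy groups of $A$ are countable.
\item $A$ is weakly equivalent to a manifold algebra that is an open subset of a
nuclear Fr\'echet space.
\end{enumerate}
\end{theorem}

\begin{proof}
Prop.\ \ref{magnus.prop} shows that these are Magnus theories, and
Thm.\ \ref{general.thm} proves the equivalence for every Magnus theory.
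\end{proof}

\section{Groups and Rings as Magnus Theories}
\label{magnus}

The theories in Thm.\ \ref{main.thm} have one feature in common: their free
algebras can be embedded in algebras of formal power series with real
coefficients. We now make this precise.

Fix a countably infinite set $X$ of variables. A {\bf multidegree} is a nonzero,
finitely supported function $X \to \{0,1,2,\dots\}$. Each variable determines a
multidegree of total degree one.

\begin{definition} \label{formal.def}
A {\bf formal model} of a theory $\T$ consists of:
\begin{itemize}
\item a set $W \supseteq X$ and a finite-to-one map $\deg$ from $W$ to
multidegrees, taking each variable to its own multidegree, and all other
elements to multidegrees of total degree at least two;
\item a $\T$-algebra structure on $P = \R^W$ in which each operation $\omega$
has the form
\begin{equation} \label{operation}
 \omega(a^1, \dots, a^k)_w = \sum_{j=1}^k c_{\omega,j} \, a^j_w
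      + p_{\omega,w}(a^1, \dots, a^k) .
\end{equation}
\end{itemize}
Here the $c_{\omega,j}$ are real constants, and $p_{\omega,w}$ is a polynomial.
Each monomial of $p_{\omega,w}$ is a product of at least two coordinates
$a^j_v$, whose multidegrees $\deg v$ add up to $\deg w$.
\end{definition}

\noindent
Note that the unit of the group $P$ is $0$, and that $p_{\omega,w} = 0$ for
$w \in X$. The {\bf linear part} of $a \in P$ is its restriction to $X$.

\begin{definition}
A formal model is {\bf faithful} if every family of elements with linearly
independent linear parts freely generates a subalgebra. A {\bf Magnus theory} is
a theory with a faithful formal model.
\end{definition}

\begin{proposition} \label{magnus.prop}
All the theories in Thm.\ \ref{main.thm} are Magnus theories.
\end{proposition}

\begin{proof}
For abelian groups take $W = X$, with the usual addition on $\R^X$. Linearly
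independent vectors freely generate an abelian group.

For each of the three kinds of ring, let $P$ be the product of the
multihomogeneous parts of the free real algebra of that kind on $X$, and let $W$
be a multihomogeneous basis containing $X$. For groups, use the associative
case, and give $P$ the group law of the series $1 + a$. For nilpotent groups of
class at most $c$, do the same after discarding all words of length greater than
$c$. In each case the operations have the form (\ref{operation}).

To prove faithfulness it suffices to consider finitely many elements
$a^1, \dots, a^m$ with independent linear parts. Let $Q$ be the corresponding
real algebra of series in $m$ variables $t_1, \dots, t_m$. The linear parts stay
independent after we set all but finitely many variables in $X$ to zero. So a
linear substitution gives a homomorphism of real algebras $\rho \maps P \to Q$
such that $\rho(a^j)$ is $t_j$ plus higher terms. The substitution
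$t_j \mapsto \rho(a^j)$ is an automorphism of $Q$, since it is the identity on
the associated graded algebra. Composing $\rho$ with its inverse, we get a
homomorphism sending $a^j$ to $t_j$.

It remains to see that the $t_j$ are free. For rings this holds because the
free associative, commutative and Lie rings are torsion-free, and so embed in
their tensor products with $\R$. For groups it is Magnus's theorem: the series
$1 + t_j$ freely generate a group $F$, and an element of $F$ equals $1$ modulo
words of length greater than $c$ exactly when it lies in $\gamma_{c+1} F$
\cite[Chap.\ 5]{MKS}.
\end{proof}

\section{Manifold Models for Magnus Theories}
\label{models}

For the rest of the paper, fix a Magnus theory $\T$ and a faithful formal model
$P = \R^W$. We begin by setting up some notation.

\begin{itemize}
\item Levels

Split $X$ into infinite sets $X'_1, X''_1, X'_2, X''_2, \dots$. The {\bf level}
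of $w \in W$ is the largest $n$ such that $\deg w$ involves a variable in
$X'_n \cup X''_n$. Let $\tau_n \maps P \to P$ set all coordinates of level
greater than $n$ to zero. Put $P_n = \tau_n P$ and $q_n = \tau_n - \tau_{n-1}$,
so that $P_0 = 0$.

If $w$ has level at most $n$, then $p_{\omega,w}$ involves only coordinates of
level at most $n$. Otherwise, each of its monomials involves a coordinate of
level greater than $n$. So $\tau_n$ is a homomorphism, and $P_n$ is a subalgebra.

\item Norms

Only finitely many elements of $W$ have multidegree below that of a given
element. So we can identify $W$ with $\{1,2,3,\dots\}$ in such a way that
$p_{\omega,i}$ involves only coordinates preceding $i$. For integers $p \ge 0$
set
\[    \|a\|_p = \sup_i \, i^p |a_i| . \]
Let $T \subseteq P$ be the Fr\'echet space on which all these norms are finite,
and let $T_n = T \cap P_n$. We measure tuples by the largest norm of their
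entries. We measure derivatives, as multilinear forms, using $\|\cdot\|_0$.

By rescaling the coordinates one after another, we can arrange that all
derivatives of $p_{\omega,i}$ of order at most $i$ have norm at most $2^{-i}$
wherever $\|a\|_0 \le i$. This affects neither (\ref{operation}) nor
faithfulness.

\item Topologies

For subsets of $P$, the words `bounded' and `distance' refer to $\|\cdot\|_0$,
while `compact' refers to the product topology. Open subsets of $T_n$ always
carry the Fr\'echet topology, which is finer.
\end{itemize}

We shall test smoothness on curves. Suppose a Fr\'echet space consists of all
sequences for which countably many weighted supremum norms are finite. Then a
curve $x(t)$ in this space is smooth if and only if its coordinates are smooth
and each coordinatewise derivative $\partial^m x$ is locally bounded in each
norm. Indeed, Taylor's formula bounds the norm of
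$\partial^m x(t+s) - \partial^m x(t) - s\, \partial^{m+1} x(t)$ by $s^2$ times a
local bound for the norm of $\partial^{m+2} x$.

\subsection{Small Maps}

\begin{definition}
A map $\sigma \maps P^k \to P$ is {\bf small} if each coordinate $\sigma_i$ is a
smooth function of finitely many coordinates, and for all $R, m, p \ge 0$,
\[   \sup_i \; \sup_{\|a\|_0 \le R} \; i^p \, \| D^m \sigma_i(a) \| < \infty . \]
A map is {\bf standard} if it is a small map plus a finite linear combination of
maps of the form $(a^1, \dots, a^k) \mapsto a^j$ or
$(a^1, \dots, a^k) \mapsto \tau_n a^j$.
\end{definition}

\begin{lemma} \label{standard.lem}
The operations of $P$ are standard. A composite of standard maps is standard,
and it is small if the outer map is small. A standard map is continuous in the
product topology, is bounded and Lipschitz on bounded sets, and restricts to a
smooth map $T^k \to T$.
\end{lemma}

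\begin{proof}
Our rescaling makes $(p_{\omega,i})_i$ a small map, which proves the first
claim. Each coordinate of a standard map depends smoothly on finitely many
coordinates, and all derivatives of the map are bounded on bounded sets with
respect to $\|\cdot\|_0$. The other claims follow from this, the chain rule, and
the test for smooth curves.
\end{proof}

The next lemma supplies the `bending' mentioned in the introduction.

\begin{lemma} \label{bending.lem}
For each compact set $K \subseteq P_n$ there is a small map $h \maps P \to P$
with the following properties. It satisfies $h = h \tau_n$, its values are
supported on $X'_{n+1}$, it vanishes on $K$, and the vectors $h(a)$ for
$a \in P_n - K$ are linearly independent.
\end{lemma}

\begin{proof}
By a `box' we mean a subset of $P_n$ obtained by confining finitely many
coordinates to bounded open intervals with rational endpoints. There are
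countably many boxes. For each box disjoint from $K$, choose a smooth function
of those coordinates that is positive on the box and zero elsewhere. Assign
these functions to distinct elements $i \in X'_{n+1}$. Multiply the $i$th one by
a positive constant so that its derivatives of order at most $i$ have norm at
most $2^{-i}$. Take these as the coordinates $h_i$, and set the remaining
coordinates to zero.

Then $h$ is small and vanishes on $K$. Given finitely many distinct points of
$P_n - K$, each one lies in a box that misses $K$ and the other points. So their
images are linearly independent.
\end{proof}

\subsection{A Tower of Free Algebras}

Let $A_\bullet$ be a simplicial algebra with countably many simplices, and let
$A$ be its geometric realization. Then $A$ is a countable CW complex. For
countable simplicial sets, realization preserves finite products in the ordinary
topological sense \cite{Milnor:1957}. So $A$ is a topological algebra, and
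$A_\bullet \to \Sing\, A$ is a weak equivalence of simplicial algebras.

Every compact subset of $A$ lies in a finite subcomplex. A finite CW complex $L$
is a Euclidean neighborhood retract \cite[Cor.\ A.10]{Hatcher}. So by Tietze's
theorem, a map to $L$ from a closed subset of a metrizable space extends to a
neighborhood.

\begin{proposition} \label{tower.prop}
There are a subalgebra $F \subseteq P$, a homomorphism of sets with operations
$\varphi \maps F \to A$, and for each $n \ge 0$:
\begin{itemize}
\item bounded compact sets $K_n \subseteq C_n \subseteq P_n$ containing $0$, and
a continuous map $f_n \maps C_n \to A$;
\item an open subset $O_n$ of $T_n$ contained in $C_n$, and a number
$\epsilon_n > 0$;
\item a small map $h_n = h_n \tau_n$ whose values are supported in level $n+1$.
\end{itemize}
Writing $g_n = \tau_n + h_n$, these have the following properties:
\begin{enumerate}
\item $h_n$ vanishes on $K_n$.
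\item $K_{n+1}$ contains $g_n(C_n)$, and also
$\omega(g_n(C_n), \dots, g_n(C_n))$ for each operation $\omega$.
\item $O_n$ contains every point of $T_n$ at distance less than $\epsilon_n$
from $K_n$.
\item $g_n(C_n) \subseteq F$, and $\varphi g_n = f_n$ on $C_n$.
\item There are finite subcomplexes $L_1 \subseteq L_2 \subseteq \cdots$ with
union $A$ and $f_{n-1}(C_{n-1}) \subseteq L_n$, and continuous maps
$e_n \maps L_n \to O_n$ such that $f_n e_n$ is the inclusion of $L_n$. For
$a \in O_{n-1}$, the straight segment from $g_{n-1}(a)$ to $e_n f_{n-1}(a)$ lies
in $O_n$, and $f_n$ is constant on it.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed by induction. At each stage, $h_n$ is the map that
Lemma \ref{bending.lem} provides for $K_n$. We also build subalgebras
$F_0 \subseteq F_1 \subseteq \cdots$ and compatible homomorphisms
$\varphi \maps F_n \to A$, with $K_n \subseteq F_n$ and $f_n = \varphi$ on
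$K_n$. To start, take $K_0 = C_0 = O_0 = F_0 = \{0\}$ and $\epsilon_0 = 1$, and
send $0$ to the unit of $A$. Now suppose all stages before $n$ are complete.

{\it The free algebra.} Consider the family of elements
\[     g_m(a), \qquad m < n, \quad a \in C_m - K_m . \]
Their linear parts are independent. To see this, take a linear relation, and let
$m$ be the largest index occurring in it. Terms with smaller index lie in $P_m$,
so they vanish on $X'_{m+1}$. Restricting to $X'_{m+1}$ thus gives a relation
among the vectors $h_m(a)$, which must be trivial.

By faithfulness, the family freely generates a subalgebra $F_n$. Define
$\varphi \maps F_n \to A$ on generators by $\varphi(g_m(a)) = f_m(a)$. This
extends the homomorphism on $F_{n-1}$. On $K_{n-1}$ the map $g_{n-1}$ is the
identity and $f_{n-1} = \varphi$. Hence $g_{n-1}(C_{n-1}) \subseteq F_n$, and
$\varphi g_{n-1} = f_{n-1}$ on all of $C_{n-1}$.

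{\it The set of words.} Let $K_n$ be the union of $g_{n-1}(C_{n-1})$ and its
images under all the operations. This is a bounded compact subset of
$F_n \cap P_n$, by Lemma \ref{standard.lem}. The homomorphism $\varphi$ is
continuous on it. Indeed, each of the finitely many pieces of $K_n$ is a
continuous image, hence a quotient, of a compact space $C_{n-1}^k$. On
$C_{n-1}^k$ the map $\varphi$ pulls back either to $f_{n-1}$ or to
$\omega(f_{n-1}, \dots, f_{n-1})$. Note also that the elements of $K_n$ vanish on
$X''_n$, since the operations are linear in those coordinates.

{\it The mapping cylinder.} Choose a finite subcomplex $L_n$ containing
$f_{n-1}(C_{n-1})$, all earlier $L_m$, and the first $n$ cells of $A$ in some
fixed enumeration. Choose an embedding $e_n \maps L_n \to P_n$ that uses only
finitely many coordinates, all in $X''_n$, one of which is constantly equal to
$1$. Let $Z_n$ be the union of $e_n(L_n)$ and the set of points
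\[
 z(a,t) = (1-t) \, g_{n-1}(a) + t \, e_n f_{n-1}(a),
 \qquad a \in C_{n-1}, \quad 0 \le t \le 1 .
\]
This set is bounded and compact. The constant coordinate recovers $t$ from
$z(a,t)$. If $t < 1$ we can then recover $a$, by applying $\tau_{n-1}$. So the
rules
\[   z(a,t) \mapsto f_{n-1}(a), \qquad e_n(y) \mapsto y \]
give a well-defined map $Z_n \to A$. It is continuous because $Z_n$ is a
quotient of the compact space $(C_{n-1} \times [0,1]) \sqcup L_n$. The sets
$Z_n$ and $K_n$ meet exactly in $g_{n-1}(C_{n-1})$, where this map agrees with
$\varphi$. So we get a continuous map $f_n \maps K_n \cup Z_n \to A$.

{\it The thickening.} The image of $f_n$ lies in a finite subcomplex. So $f_n$
extends to a neighborhood of $K_n \cup Z_n$ in the metrizable space $P_n$. By
compactness, for some $\epsilon_n > 0$ this neighborhood contains
\[
C_n = \{ b + v \colon \; b \in K_n \cup Z_n, \; v \in P_n, \;
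         \|v\|_0 \le \epsilon_n \} .
\]
The set $C_n$ is bounded, and it is compact by Tychonoff's theorem. Let $O_n$
consist of the points of $T_n$ at distance less than $\epsilon_n$ from
$K_n \cup Z_n$.

This completes the induction, and we let $F$ be the union of the $F_n$.
Properties 1--4 hold by construction. For property 5, note that $e_n$ is
continuous as a map to $T_n$, and that $z(a,t) \in T_n$ whenever
$a \in T_{n-1}$.
\end{proof}

By properties 1 and 2 we have $K_n \subseteq K_{n+1}$. By properties 2 and 3,
$g_n$ maps $O_n$ into $O_{n+1}$, and by property 5, $f_{n+1} g_n = f_n$ on
$O_n$. The resulting tower has the right homotopy groups:

\begin{proposition} \label{homotopy.prop}
For each $k \ge 0$, the maps $f_n$ induce a surjection
\[ {\rm colim}_n \, \pi_k(O_n,0) \to \pi_k(A) , \]
and only the trivial class is sent to the trivial class.
\end{proposition}

\begin{proof}
A based map $s \maps S^k \to A$ lands in some $L_n$, and $f_n e_n s = s$. The
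basepoint of $e_n s$ is joined to $0$ by a segment in $O_n$ on which $f_n$ is
constant. So the class of $s$ is in the image.

Next suppose $s \maps S^k \to O_n$ is such that $f_n s$ is null-homotopic. The
null-homotopy lies in $L_m$ for some $m > n$. Push $s$ forward to $O_{m-1}$. By
property 5, its image in $O_m$ is homotopic to $e_m f_n s$, which is
null-homotopic.
\end{proof}

\subsection{Straightening the Tower}

The maps $g_n$ are not linear. We now change coordinates so that they become
linear inclusions. Define $\Psi \maps P \to P$ by
\[     \Psi(a) = a - \sum_{n \ge 0} h_n(a) . \]
The $n$th term is supported in level $n+1$ and depends only on $\tau_n a$. So
$\Psi$ is a bijection. If $\Phi$ is its inverse and $\Phi_n = \tau_n \Phi$, then
$\Phi_0 = 0$ and
\begin{equation} \label{recursion}
  \Phi_{n+1}(x) = g_n(\Phi_n(x)) + q_{n+1} x .
\end{equation}
Both $\Phi_n$ and $\Psi_n = \tau_n \Psi$ depend only on the coordinates of level
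at most $n$. By Lemma \ref{standard.lem}, each is $\tau_n$ plus a small map. So
they restrict to mutually inverse diffeomorphisms of $T_n$, and
\[      U_n = \Psi_n(O_n)   \]
is a bounded open subset of $T_n$ containing $0$.

We transport the algebra structure of $P$ along $\Psi$, setting
\[
\tilde\omega(x^1, \dots, x^k) = \Psi(\omega(\Phi x^1, \dots, \Phi x^k)) .
\]
These new operations obey the equations of $\T$. Since $\tau_n$ is a
homomorphism for the old ones,
$\tau_n \tilde\omega = \Psi_n \, \omega(\Phi_n, \dots, \Phi_n)$. Therefore
\begin{equation} \label{transported}
\tau_n \tilde\omega(x^1, \dots, x^k) =
 \sum_j c_{\omega,j} \, \tau_n x^j + \sigma_{\omega,n}(x^1, \dots, x^k) ,
\end{equation}
where $\sigma_{\omega,n}$ is small and depends only on coordinates of level at
most $n$.

\begin{lemma} \label{straight.lem}
For every $n$:
\begin{enumerate}
\item If $x \in U_n$ then $\Phi(x) = g_n(\Phi_n(x))$.
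\item $U_n \subseteq U_{n+1}$, and $\tilde\omega(U_n^k) \subseteq U_{n+1}$ for
each operation $\omega$.
\item If $x \in T_{n+1}$ has $\tau_n x \in U_n$ and
$\|q_{n+1} x\|_0 < \epsilon_{n+1}$, then $x \in U_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x \in U_n$, equation (\ref{recursion}) gives
$\Phi_{n+1}(x) = g_n(\Phi_n(x))$, which lies in $K_{n+1}$. All $h_m$ with
$m > n$ vanish at this point, so the recursion is constant from then on. This
proves part 1.

For the same reason, any $b \in K_{n+1} \cap T_{n+1}$ has
$\Psi(b) = \Psi_{n+1}(b)$, and this lies in $U_{n+1}$. By part 1 and property 2
of Prop.\ \ref{tower.prop}, we may take $b = \Phi(x)$ or
$b = \omega(\Phi x^1, \dots, \Phi x^k)$ for any $x, x^j \in U_n$. This proves
part 2.

In part 3, equation (\ref{recursion}) shows that $\Phi_{n+1}(x)$ is at distance
less than $\epsilon_{n+1}$ from $K_{n+1}$. So it lies in $O_{n+1}$.
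\end{proof}

Thus the union of the $U_n$ is an algebra, and
\[     S = \bigcup_n \Sing\, U_n   \]
is a simplicial algebra.

\begin{proposition} \label{S.prop}
Composition with $\varphi \Phi$ is a weak equivalence of simplicial algebras
$S \to \Sing\, A$.
\end{proposition}

\begin{proof}
On $U_n$ we have $\varphi \Phi = \varphi g_n \Phi_n = f_n \Phi_n$, which is
continuous. So the map is well defined, and it is a homomorphism because
$\varphi$ and $\Phi$ are. The diffeomorphisms $\Phi_n \maps U_n \to O_n$
identify the inclusions $U_n \subseteq U_{n+1}$ with the maps $g_n$. Now apply
Prop.\ \ref{homotopy.prop}, using the fact that a homomorphism of simplicial
groups induces group homomorphisms on all $\pi_k$, including $\pi_0$.
\end{proof}

\subsection{Completion}

It remains to complete the union of the $U_n$ to an open subset of a Fr\'echet
space. We choose this space last, to fit the constants produced so far. For
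$n \ge 1$ and $p \ge 0$, choose:
\begin{itemize}
\item $R_n$ such that $\|x\|_0 \le R_n$ on $U_n$;
\item $\Lambda_n \ge 1$ that is a Lipschitz constant for all the operations
$\omega$ on tuples from $C_n$;
\item $B_{p,n} \ge 1$ such that
$i^p \|D^l (\sigma_{\omega,n})_i(x)\| \le B_{p,n}$ for all $\omega$ and $i$,
all $l \le p+1$, and all $x$ with $\|x\|_0 \le R_n$.
\end{itemize}
Define weights by recursion on $p$:
\[
M_{0,n} = \max(1, \; 2^n \Lambda_n / \epsilon_n), \qquad
M_{p+1,n} = \max( M_{p,n} B_{p,n}, \; M_{p,n+1} B_{p,n+1} ) .
\]
Let $E$ be the space of all $x \in P$ for which the norms
\[      |x|_p = \sup_{n \ge 1} \; M_{p,n} \, \|q_n x\|_p  \]
are finite. This is a Fr\'echet space, and it induces the usual topology on each
$T_n$. The weight of the $i$th coordinate in $|\cdot|_p$ is at most $i^{-2}$
times its weight in $|\cdot|_{p+2}$. So $E$ is nuclear, by the
Grothendieck--Pietsch criterion \cite[\S 28]{MV}. For $x \in E$ we have
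\begin{equation} \label{tail}
   \Lambda_n \|q_n x\|_0 \le 2^{-n} \epsilon_n \, |x|_0 .
\end{equation}

Now we can define our manifold:
\[   G = \{ x \in E \colon \; \tau_n x \in U_n \textrm{ for all large } n \} . \]

\begin{proposition} \label{open.prop}
The set $G$ is open in $E$, and the inclusion $S \to \Sing\, G$ is a weak
equivalence of simplicial sets.
\end{proposition}

\begin{proof}
Set
\[
V_N = \{ x \in E \colon \; \tau_N x \in U_N, \;\;
       \sup_{n > N} \|q_n x\|_0 / \epsilon_n < 1 \} .
\]
By (\ref{tail}) the supremum is a continuous seminorm, so $V_N$ is open. By
part 3 of Lemma \ref{straight.lem}, a point $x \in V_N$ has $\tau_n x \in U_n$
for all $n \ge N$. So $V_N \subseteq V_{N+1} \subseteq G$. Conversely, by
(\ref{tail}) each point of $G$ lies in some $V_N$. Thus $G$ is the increasing
union of the open sets $V_N$, and $\Sing\, G$ is the union of the
$\Sing\, V_N$.

Scaling the coordinates of level greater than $N$ down to zero is a deformation
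retraction of $V_N$ onto $U_N$. So each map $\Sing\, U_N \to \Sing\, V_N$ is a
weak equivalence, and the same holds for their union.
\end{proof}

\begin{proposition} \label{smooth.prop}
Each operation $\tilde\omega$ restricts to a smooth map $G^k \to G$.
\end{proposition}

\begin{proof}
Let $x(t) = (x^1(t), \dots, x^k(t))$ be a smooth curve in $G^k$, and let
$y(t) = \tilde\omega(x(t))$. Restrict $t$ to a compact interval. Then all the
curves $x^j$ lie in one set $V_N$. We first show that $y$ is a smooth curve in
$E$.

By (\ref{transported}), $\tau_n y$ is a smooth curve in $T_n$ for each $n$. So
it suffices to bound
\[     M_{p,n} \, \| \partial^m q_n y(t) \|_p   \]
uniformly in $t$ and in $n \ge N+2$, for each $m$ and $p$. Since the norms
increase with $p$, we may assume $p \ge m$.

Fix $n \ge N+2$, and write $\tau_n x = b + d$, where
\[      b = \tau_{n-2} x, \qquad d = q_{n-1} x + q_n x . \]
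The key point is that $b \in U_{n-2}^k$. So $\tilde\omega(b) \in U_{n-1}$ by
Lemma \ref{straight.lem}, and hence $q_n \tilde\omega(b) = 0$. By
(\ref{transported}) this says that $q_n \sigma_{\omega,n}(b) = 0$. Therefore
\begin{equation} \label{difference}
 q_n y = \sum_j c_{\omega,j} \, q_n x^j +
   q_n \int_0^1 D\sigma_{\omega,n}(b + s d) \, d \;\, ds ,
\end{equation}
where the integral is taken coordinatewise.

The first term satisfies the desired bound because $x$ is a smooth curve in
$E^k$. In the second, $\|b + sd\|_0 \le R_n$, since $\tau_n x \in U_n^k$.
Differentiating the integrand $m$ times in $t$ gives a sum of terms
\[
D^l \sigma_{\omega,n}(b + sd)
\bigl( \partial^{m_1}(b + sd), \dots, \partial^{m_{l-1}}(b + sd), \,
       \partial^{m_l} d \bigr)
\]
with $1 \le l \le m+1$ and $m_1 + \cdots + m_l = m$. The number of terms depends
only on $m$. Each of the first $l-1$ arguments is bounded in $\|\cdot\|_0$
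independently of $n$, since $\|\partial^r(b+sd)\|_0 \le |\partial^r x|_0$. For
the last argument, our choice of weights gives
\[
\|\partial^r d\|_0
 \; \le \; \frac{|\partial^r x|_{p+1}}{\min(M_{p+1,n-1}, \, M_{p+1,n})}
 \; \le \; \frac{|\partial^r x|_{p+1}}{M_{p,n} \, B_{p,n}} .
\]
Since $l \le p+1$, the derivative $D^l \sigma_{\omega,n}$ contributes a factor
of at most $B_{p,n}$ to the norm $\|\cdot\|_p$. So each term has
$\|\cdot\|_p$-norm at most $1/M_{p,n}$ times a constant independent of $n$ and
$t$. This is the bound we needed.

Finally we check that $y = y(t)$ lies in $G$. For $n > N$, equation
(\ref{recursion}) gives
\[   \Phi_n(x^j) = g_{n-1}(\Phi_{n-1}(x^j)) + q_n x^j . \]
Here $\Phi_{n-1}(x^j) \in O_{n-1}$ and $\Phi_n(x^j) \in O_n$. Applying $\omega$
to the points $g_{n-1}(\Phi_{n-1}(x^j))$ gives a point of $K_n$. So by
(\ref{tail}), the point
\[   \Phi_n(y) = \omega(\Phi_n x^1, \dots, \Phi_n x^k) \in T_n \]
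is at distance at most
\[  \Lambda_n \|q_n x\|_0 \le 2^{-n} \epsilon_n |x|_0 \]
from $K_n$. For large $n$ this is less than $\epsilon_n$. Then
$\Phi_n(y) \in O_n$, which means that $\tau_n y \in U_n$.

Taking constant curves, we see that $\tilde\omega$ maps $G^k$ into $G$. It sends
smooth curves to smooth curves, so it is smooth.
\end{proof}

We can now put the pieces together.

\begin{theorem} \label{general.thm}
Let $\T$ be a Magnus theory. A smooth or simplicial algebra for $\T$ has
countable homotopy groups if and only if it is weakly equivalent to a manifold
algebra that is an open subset of a nuclear Fr\'echet space.
\end{theorem}

\begin{proof}
A nuclear Fr\'echet space is separable. A based map from a sphere to an open
subset is homotopic to a piecewise affine map with vertices in a fixed countable
dense set. So such an open subset has countable homotopy groups. Together with
Lemma \ref{singular.lem}, this proves one direction.

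For the other, it suffices to treat a simplicial algebra with countable homotopy
groups. It contains a countable simplicial subalgebra $A_\bullet$ whose
inclusion is a weak equivalence. To build one, start with the subalgebra
generated by representatives of all the homotopy classes. For each of its
simplices that represents the trivial class in the whole algebra, adjoin a
simplex witnessing this. Repeat countably many times, and take the union.

Apply our construction to $A_\bullet$. By Props.\ \ref{open.prop} and
\ref{smooth.prop}, $G$ is a manifold algebra that is open in the nuclear
Fr\'echet space $E$. We have homomorphisms of simplicial algebras
\[
\Sing^\infty G \longrightarrow \Sing\, G \longleftarrow S
 \longrightarrow \Sing\, A \longleftarrow A_\bullet .
\]
The first three are weak equivalences by Lemma \ref{singular.lem},
Prop.\ \ref{open.prop} and Prop.\ \ref{S.prop}. The last is the usual weak
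equivalence from a simplicial set to the singular complex of its realization.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J.\ C.\ Baez and A.\ E.\ Hoffnung, Convenient categories of smooth
spaces, {\sl Trans.\ Amer.\ Math.\ Soc.} {\bf 363} (2011), 5789--5825.
Also arXiv:0807.1704.

\bibitem{Curtis} E.\ B.\ Curtis, Some relations between homotopy and homology,
{\sl Ann.\ Math.} {\bf 82} (1965), 386--413.

\bibitem{DT} A.\ Dold and R.\ Thom, Quasifaserungen und unendliche symmetrische
Produkte, {\sl Ann.\ Math.} {\bf 67} (1958), 239--281.

\bibitem{Gajer} P.\ Gajer, Geometry of Deligne cohomology,
{\sl Invent.\ Math.} {\bf 127} (1997), 155--207.

\bibitem{Glockner} H.\ Gl\"ockner, Fundamental problems in the theory of
infinite-dimensional Lie groups, arXiv:math/0602078.

\bibitem{HS} Z.\ Han and F.\ Saluta, Completeness of the model space does not
force regularity for infinite-dimensional Lie groups, arXiv:2607.28557.

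\bibitem{Hatcher} A.\ Hatcher, {\sl Algebraic Topology}, Cambridge U.\ Press,
2002.

\bibitem{Kihara} H.\ Kihara, Smooth homotopy of infinite-dimensional
$C^\infty$-manifolds, {\sl Mem.\ Amer.\ Math.\ Soc.} {\bf 289} (2023), no.\ 1436.

\bibitem{KM} A.\ Kriegl and P.\ W.\ Michor, {\sl The Convenient Setting of
Global Analysis}, Amer.\ Math.\ Soc., 1997.

\bibitem{MKS} W.\ Magnus, A.\ Karrass and D.\ Solitar, {\sl Combinatorial Group
Theory}, Interscience, 1966.

\bibitem{MV} R.\ Meise and D.\ Vogt, {\sl Introduction to Functional Analysis},
Oxford U.\ Press, 1997.

\bibitem{MT} P.\ W.\ Michor and J.\ Teichmann, Description of infinite
dimensional abelian regular Lie groups, {\sl J.\ Lie Theory} {\bf 9} (1999),
487--489.

\bibitem{Milnor:1957} J.\ Milnor, The geometric realization of a
semi-simplicial complex, {\sl Ann.\ Math.} {\bf 65} (1957), 357--362.

\bibitem{Milnor:1984} J.\ Milnor, Remarks on infinite-dimensional Lie groups, in
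{\sl Relativity, Groups and Topology II}, North-Holland, 1984, pp.\ 1007--1057.

\bibitem{Mostow} M.\ A.\ Mostow, The differentiable space structures of Milnor
classifying spaces, simplicial complexes, and geometric realizations,
{\sl J.\ Diff.\ Geom.} {\bf 14} (1979), 255--293.

\bibitem{MW} C.\ M\"uller and C.\ Wockel, Equivalences of smooth and continuous
principal bundles with infinite-dimensional structure group,
{\sl Adv.\ Geom.} {\bf 9} (2009), 605--626.

\bibitem{NSW} T.\ Nikolaus, C.\ Sachse and C.\ Wockel, A smooth model for the
string group, {\sl Int.\ Math.\ Res.\ Not.} (2013), 3678--3721.

\bibitem{Quillen} D.\ Quillen, {\sl Homotopical Algebra}, Lecture Notes in
Math.\ {\bf 43}, Springer, 1967.

\bibitem{Stevenson} D.\ Stevenson, {\sl The Geometry of Bundle Gerbes},
Ph.D.\ thesis, University of Adelaide, 2000. Also arXiv:math/0004117.

\bibitem{Taylor} W.\ Taylor, Spaces and equations, {\sl Fund.\ Math.}
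{\bf 164} (2000), 193--240.

\bibitem{Zarichnyi} M.\ M.\ Zarichnyi, Free topological groups of absolute
neighborhood retracts and infinite-dimensional manifolds,
{\sl Soviet Math.\ Dokl.} {\bf 26} (1982), 367--371.

\end{thebibliography}

\end{document}
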